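\documentclass[a4paper]{amsart}

\usepackage{a4wide,amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\GL{\mathrm{GL}}
\def\Ar{\mathcal{A}}
\def\Sym{\mathrm{S}}
\def\dlog{\operatorname{dlog}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\setlist[enumerate]{label=\alph*)}

\title{A short proof of stabilization for quasi-abelianized braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Callegaro and Marin proved that the rational cohomology of the quasi-abelianized braid groups of type $G(de,e,n)$ stabilizes. We deduce their theorem, for all $d$ and $e$ at once, from one elementary lemma on tuples of hyperplanes. The same lemma lowers the slope of the stable range from $2$ to $5/4$, which is optimal.
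\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $W$ be a finite complex reflection group, with braid group $B$ and pure braid group $P$. The group $\Gamma=B/[P,P]$ is called the quasi-abelianized braid group of $W$. In the general series $W=G(de,e,n)$ it is written $\Gamma(de,e,n)$, and for fixed $d$ and $e$ these groups form an increasing sequence.

Such quotients are implicit in the work of Tits \cite{TITS}. Their crystallographic structure and their torsion were studied in \cite{GGO} for the usual braid group, and in \cite{MARIN,BECKMAR} in general. Their rational cohomology was described by Callegaro and Marin \cite{CM}. The final theorem of that paper says that $H^r(\Gamma(de,e,n);\Q)$ is stable for $n\geq 2r+1$, and for $n\geq 2r$ if $e=1$. It is an analogue of Arnol'd's theorem for the braid groups \cite{ARNOLD}; see \cite{BCCS} for the stable homology of the complex braid groups themselves.

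The proof in \cite{CM} first constructs bases of the cohomology, indexed by orbits of labelled multigraphs without odd symmetries, and reads off the case $e=1$. It then passes to arbitrary $e$ through an embedding $G(de,1,n)\to G(de,e,n+1)$ and a diagram chase involving three consecutive ranks. The chase is repeated for $d=1$ on the subspace spanned by loopless graphs.

Here we give a direct proof of this theorem (Theorem \ref{thm:main}), which needs no basis, no graphs and no second family of groups. We regard a cohomology class as an invariant alternating function on \emph{ordered} tuples of hyperplanes. In the stable range \emph{every} invariant function extends uniquely to the next rank, so that symmetries and their signs never have to be examined. The reason is that $G(de,e,n)$ is the stabilizer of a vector in $G(de,e,n+1)$, and that the coordinates not used by a tuple can be moved transitively without moving the tuple (Lemma \ref{lem:orbit}).

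Several ingredients have earlier sources. The reduction to $W$-invariants is classical and is also the first step of \cite{CM}. Obtaining stability of coinvariants from stability of orbits is the idea behind the stability degree of Church, Ellenberg and Farb \cite[\S3.1]{CEF}. Their theory was extended to the classical Weyl groups by Wilson \cite[\S4.2]{WILSON} and applied to $G(d,1,n)$ by Casto \cite{CASTO}. The use of a spare coordinate to absorb a root of unity underlies the embedding of \cite{CM} mentioned above. No result of these papers is used in our proofs.

Section \ref{sect:general} contains the complete proof of the stabilization theorem. Section \ref{sect:range} is a complement. There we recover the bases of \cite{CM} and show that $2r$ can be replaced by $\lceil 5r/4\rceil$, an improvement that we have not found in the literature.

\section{Generalized braid groups}\label{sect:general}

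\subsection{General setting}

Let $W<\GL_n(\C)$ be a finite reflection group, $\Ar$ its set of reflecting hyperplanes, and $X$ the complement of their union. The action of $W$ on $X$ is free \cite{STEINBERG}. We set $P=\pi_1(X)$, $B=\pi_1(X/W)$ and $\Gamma=B/[P,P]$. For $H\in\Ar$ let $\alpha_H$ be a linear form with kernel $H$. We use three textbook facts.
\begin{enumerate}
\item The group $P/[P,P]=H_1(X;\Z)$ is the permutation $W$-module $\Z\Ar$, its basis being dual to the classes of the forms $\frac{1}{2\pi i}\dlog\alpha_H$ (see \cite[Ch.~5]{OT}).
\item If $L$ is a normal subgroup of finite index in a group $G$, restriction is an isomorphism $H^r(G;\Q)\to H^r(L;\Q)^{G/L}$ (see \cite[III.10.4]{BROWN}).
\item If $L$ is free abelian of finite rank, $H^r(L;\Q)$ is naturally the space of alternating $r$-linear maps $L^r\to\Q$ (see \cite[V.6.4]{BROWN}).
\end{enumerate}

The group $W$ acts diagonally on the set $\Ar^r$ of $r$-tuples of hyperplanes. A function on $\Ar^r$ is \emph{alternating} if it changes sign when two entries are exchanged.

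\begin{proposition}\label{prop:functions}
$H^r(\Gamma;\Q)$ is the space of $W$-invariant alternating functions $\Ar^r\to\Q$.
\end{proposition}

\begin{proof}
By a) the group $\Z\Ar$ is normal in $\Gamma$ with quotient $W$. Apply b) and c), and identify a multilinear map with its values on tuples of basis elements.
\end{proof}

\subsection{Groups $G(de,e,n)$}

Fix $d,e\geq1$ and let $\mu_k$ be the group of $k$-th roots of unity. The group $W_n=G(de,e,n)$ consists of the monomial $n\times n$ matrices whose nonzero entries lie in $\mu_{de}$ and have their product in $\mu_d$. Its arrangement $\Ar_n$ consists of the hyperplanes
\[
z_i=\zeta z_j\quad(i\neq j,\ \zeta\in\mu_{de}),\qquad\text{together with}\quad z_i=0\quad\text{if } d>1.
\]
We write $X_n$ for its complement and $\Gamma_n=\Gamma(de,e,n)$.

Let $v_1,\dots,v_{n+1}$ be the standard basis of $\C^{n+1}$. Through $w\mapsto\mathrm{diag}(w,1)$, the group $W_n$ is the stabilizer of $v_{n+1}$ in $W_{n+1}$. Keeping the same equations, $\Ar_n$ is the set of hyperplanes of $\Ar_{n+1}$ that contain $v_{n+1}$. The inclusion $\Gamma_n\to\Gamma_{n+1}$ adds a distant strand: it is induced by the $W_n$-equivariant map
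\[
s:X_n\to X_{n+1},\qquad s(z)=(z,1+\|z\|).
\]

\begin{proposition}\label{prop:restriction}
The map $H^r(\Gamma_{n+1};\Q)\to H^r(\Gamma_n;\Q)$ is the restriction of functions from $\Ar_{n+1}^r$ to $\Ar_n^r$.
\end{proposition}

\begin{proof}
If $H\in\Ar_n$ then $s^*\dlog\alpha_H=\dlog\alpha_H$. For any other $H\in\Ar_{n+1}$ we may take $\alpha_H=z_{n+1}$ or $z_{n+1}-\zeta z_i$. Then $\alpha_H\circ s$ has positive real part, so $s^*\dlog\alpha_H$ is exact. By a) the map $\Gamma_n\to\Gamma_{n+1}$ therefore restricts to the inclusion $\Z\Ar_n\subset\Z\Ar_{n+1}$, and b) and c) are natural.
\end{proof}

\subsection{Stabilization}

Set $c=1$ if $e=1$, and $c=2$ otherwise.

\begin{definition}
An index $j\in\{1,\dots,n+1\}$ is \emph{free} for $x\in\Ar_{n+1}^r$ if $z_j$ occurs in none of the equations of the entries of $x$. Equivalently, all these hyperplanes contain $v_j$.
\end{definition}

\begin{lemma}\label{lem:orbit}
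If $x\in\Ar_{n+1}^r$ has at least $c$ free indices, then $(W_{n+1}x)\cap\Ar_n^r$ is exactly one $W_n$-orbit.
\end{lemma}

\begin{proof}
Let $J$ be the set of free indices and $E=\{\zeta v_j\mid j\in J,\ \zeta\in\mu_{de}\}$. Let $U<W_{n+1}$ be the subgroup fixing every $v_i$ with $i\notin J$. It fixes $x$, and it is transitive on $E$. Indeed, two elements of $E$ on different axes are exchanged by a reflection in $U$, which suffices if $|J|\geq2$. If $|J|=1$ then $e=1$, and diagonal matrices suffice.

Write $v=v_{n+1}$. For $w\in W_{n+1}$, the tuple $wx$ lies in $\Ar_n^r$ if and only if all entries of $x$ contain $w^{-1}v$, that is, if and only if $w^{-1}v\in E$. Some permutation matrix $w$ has this property, since $J\neq\emptyset$. If $w_1$ and $w_2$ both have it, choose $u\in U$ with $uw_1^{-1}v=w_2^{-1}v$. Then $w_2uw_1^{-1}$ fixes $v$, so it belongs to $W_n$, and it sends $w_1x$ to $w_2x$.
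\end{proof}

\begin{theorem}[Callegaro--Marin]\label{thm:main}
For all $d,e\geq1$, the map
\[
H^r(\Gamma(de,e,n+1);\Q)\longrightarrow H^r(\Gamma(de,e,n);\Q)
\]
induced by the inclusion is an isomorphism if $n\geq 2r+1$, and also if $e=1$ and $n\geq 2r$.
\end{theorem}

\begin{proof}
Each equation involves at most two coordinates, so every $x\in\Ar_{n+1}^r$ has at least $n+1-2r\geq c$ free indices. By Lemma \ref{lem:orbit}, each $W_n$-invariant function $f$ on $\Ar_n^r$ has a unique $W_{n+1}$-invariant extension $F$ to $\Ar_{n+1}^r$. If $f$ is alternating and $\tau$ exchanges two entries, then $-F\circ\tau$ is also an invariant extension of $f$, hence equals $F$. Thus $F$ is alternating, and the theorem follows from Propositions \ref{prop:functions} and \ref{prop:restriction}.
\end{proof}

\begin{remark}
The bound $n\geq 2r$ fails for general $e$. The group $G(2,2,n)$ has two orbits of hyperplanes for $n=2$ and one for $n=3$, so $\dim H^1$ drops from $2$ to $1$.
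\end{remark}

\section{The stable range}\label{sect:range}

\subsection{Combinatorial description}

Let $W$ be any finite reflection group. Following \cite{CM}, we call a subset $\Delta\subset\Ar$ \emph{invariant} if its stabilizer in $W$ acts on it by even permutations.

\begin{proposition}\label{prop:basis}
The space $H^r(\Gamma;\Q)$ has a basis indexed by the $W$-orbits of invariant $r$-element subsets of $\Ar$. The function attached to an orbit is supported on the orderings of the sets in that orbit.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:functions}, a class is a function on $\Ar^r$ that transforms under $W\times\Sym_r$ by the sign character of the symmetric group $\Sym_r$. On the orbit of a tuple $x$ it is determined by its value at $x$. This value is arbitrary if the character is trivial on the stabilizer of $x$, and is zero otherwise. The first case occurs exactly when the entries of $x$ are distinct and form an invariant set.
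\end{proof}

We return to $W_n=G(de,e,n)$. The \emph{graph} of $\Delta\subset\Ar_n$ has as vertices the indices occurring in the equations of $\Delta$. It has one edge $ij$ for each hyperplane $z_i=\zeta z_j$ of $\Delta$, and one loop at $i$ for each hyperplane $z_i=0$ of $\Delta$. In these terms Proposition \ref{prop:basis} gives the multigraph bases of \cite{CM}.

\begin{lemma}\label{lem:support}
The graph of an invariant $r$-element set $\Delta\subset\Ar_n$ has at most $\lceil 5r/4\rceil$ vertices.
\end{lemma}

\begin{proof}
A connected component with $k$ edges, loops included, has $k+1$ vertices if it is a tree and at most $k$ otherwise. It is therefore enough to show that the number $t$ of tree components is at most $\lceil r/4\rceil$.

Diagonal matrices with entries in $\mu_{de}$ normalize $W_n$, so they preserve invariance, and they do not change the graph. Rescaling the coordinates one at a time along each tree, we may assume that all edges of the tree components have equations $z_i=z_j$. Every automorphism of the forest formed by these components is then realized by a permutation matrix. This matrix lies in $W_n$ and fixes the other elements of $\Delta$, so the automorphism must be even on the edges.

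The trees with two or three edges are two paths and a star. Each has an automorphism inducing a single transposition of edges, and so does a pair of isolated edges. Hence at most one of the $t$ trees has fewer than four edges. This gives $r\geq4(t-1)+1$, that is, $t\leq\lceil r/4\rceil$.
\end{proof}

\subsection{The optimal slope}

\begin{theorem}\label{thm:sharp}
Let $d,e\geq1$ and $\nu=\lceil 5r/4\rceil$. The map $H^r(\Gamma_{n+1};\Q)\to H^r(\Gamma_n;\Q)$ is
\begin{enumerate}
\item an isomorphism if $n\geq\nu+1$, and also if $e=1$ and $n\geq\nu$;
\item not injective if $r\geq4$ and $n=\nu-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
a) Let $Y_n\subset\Ar_n^r$ be the set of tuples involving at most $\nu$ coordinates. It is stable under $W_n\times\Sym_r$, and $Y_n=Y_{n+1}\cap\Ar_n^r$. By Proposition \ref{prop:basis} and Lemma \ref{lem:support}, every class vanishes outside $Y_n$. Hence $H^r(\Gamma_n;\Q)$ is the space of invariant alternating functions on $Y_n$. Each element of $Y_{n+1}$ has at least $n+1-\nu\geq c$ free indices, so the proof of Theorem \ref{thm:main} applies with $Y_n$ and $Y_{n+1}$ in place of $\Ar_n^r$ and $\Ar_{n+1}^r$.

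b) Let $L_j$ be the path with $j$ edges. Let $T$ be the tree obtained by gluing $L_1$, $L_2$ and $L_3$ at a common endpoint; it has no nontrivial automorphism. For $r=4k$, $4k+1$, $4k+2$, $4k+3$ with $k\geq1$, take respectively the forest
\[
kL_4,\qquad kL_4\sqcup L_1,\qquad (k-1)L_4\sqcup L_1\sqcup L_5,\qquad (k-1)L_4\sqcup L_1\sqcup T.
\]
It has $r$ edges and $\lceil r/4\rceil$ components, hence $\nu$ vertices. Its automorphisms are generated by reversals of the paths and exchanges of two copies of $L_4$. These act on the edges as products of zero, two or four transpositions, so all automorphisms are even on the edges.

Number the vertices $1,\dots,\nu$ and let $\Delta\subset\Ar_\nu$ consist of the hyperplanes $z_i=z_j$ given by the edges. An element of $W_\nu$ that stabilizes $\Delta$ acts on it through an automorphism of the forest, so $\Delta$ is invariant. The corresponding class of Proposition \ref{prop:basis} is nonzero and is supported on tuples involving all $\nu$ coordinates. It therefore restricts to zero on $\Ar_{\nu-1}^r$.
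\end{proof}

\begin{remark}
For $r\geq4$, stability thus begins exactly at $n=\lceil 5r/4\rceil$ when $e=1$, and at most one step later in general. This agrees with the tables of \cite{CM} for the usual braid group, where the stable Betti numbers $1,7,17,30$ in degrees $4,5,6,7$ are first reached for $n=5,7,8,9$.
\end{remark}

\end{document}
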